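\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,fullpage,setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\onehalfspacing

\title{\textbf{Sorting along Business Cycles: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a model of one-to-many sorting, Gola and Tang (2026) show that a gain in market efficiency
(1) widens the dispersion of wages and (2) narrows the dispersion of physical and revenue
productivity. We give a short, self-contained proof. The inequality of arithmetic and geometric
means solves the hiring problem, one monotone equation gives the comparative statics, and a
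comparison of payrolls excludes every other equilibrium. The argument needs no differential
equation, no division into cases, and no outside uniqueness theorem.
\end{abstract}

\newpage

\section{Introduction}

Differences in productivity across firms tend to grow in recessions, while differences in pay
across employed workers tend to grow in expansions. \citet{gola2026} trace both patterns to
sorting. In their economy, a labor wedge rises with firm type at a rate $z$ that varies over the
cycle. When $z$ falls, the best firms expand. They bid up the price of skill and reach further
down the skill distribution. The main result, their Propositions 1--3, is that a fall in $z$
raises the variance of log wages and lowers the variances of log physical productivity (TFPQ) and
log revenue productivity (TFPR).

The original proof is considerably longer than this intuition. It conjectures a distribution of
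job offers, integrates a differential equation for wages, and solves for output, capital, marginal
cost and employment (their Lemma 3.1). The resulting consistency condition contains a coefficient
of ambiguous sign. One case analysis, using convexity, shows that the condition has a single root
(their Lemma 3.2). A second, using the implicit function theorem, signs the response of that root
(their Lemma 4.1). To exclude equilibria of other forms, the authors appeal to the uniqueness
theorem of \citet{eeckhout2018}.

We prove the same propositions from three observations. First, when log wages are linear in skill,
the inequality of arithmetic and geometric means identifies each firm's globally optimal hire.
Second, dividing the market-clearing condition by a power of the unknown turns the ambiguous
coefficient into an additive constant. Its sign then plays no role, and both case analyses reduce
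to two sentences. Third, a firm picks the skill that brings it the most revenue, and it pays a
fixed share of that revenue as wages. The total payroll of the skills that become more expensive
therefore cannot rise. Since those skills are in fixed supply, two different wage schedules cannot
both clear the market.

\paragraph{Literature review}
The model, the three propositions, the linear form of the matching and the variance formulas are
due to \citet{gola2026}, whose proof is the only earlier one we know. Our equation
\eqref{eq:slope} is a rearrangement of their equation for the job distribution. The link between
shifts in matching and wage inequality is developed by \citet{costinot2010}, and the general theory
of sorting with large firms by \citet{eeckhout2018}.

The tools are also familiar. Certifying an assignment by an inequality that binds on matched pairs
is the duality method of \citet{shapley1971}. Examining the goods that cost more under one of two
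price systems is the standard gross-substitutes argument; see \citet{berry2013} and
\citet{galichon2022}, and \citet{navas2026} for a related comparison with a continuum of products.
The cost-share algebra follows \citet{hsieh2009}, and \citet{haltiwanger2018} stress that TFPR
depends on TFPQ when marginal cost is not constant. Our contribution is to assemble these ideas
into a short proof. No result from any of these papers is assumed.

Section \ref{sec:model} recalls the model and Section \ref{sec:eqm} solves it. Section
\ref{sec:micro} derives the three propositions. Section \ref{sec:drivers} treats other shocks, and
Section \ref{sec:conclude} closes. The appendix covers aggregate levels and boundary parameter
values.

\section{Model}\label{sec:model}

The environment is that of \citet{gola2026}. We fix a date and drop time subscripts.

\subsection{Household}

A household supplies capital $K>0$ and a unit mass of workers. Skill $x\ge0$ has the exponential
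distribution $F$ with rate $\lambda_x>0$. Capital earns $R$, and skill $x$ earns $w(x)$. Saving
affects production only through future values of $K$. Our results hold for every $K$, so they apply
at each date and state of any dynamic equilibrium.

\subsection{Production}

\paragraph{Technology and demand}
There is a unit mass of intermediate firms, and $\E$ denotes the average over them. Firm type
$\theta$ is exponential with rate $\lambda_\theta>0$. With capital $k$ and $l$ workers of skill $x$,
a firm produces
\[
Q=Aqk^\alpha l^\gamma,\qquad q=\exp\big(x^\psi\theta^{1-\psi}\big),
\]
where $A,\alpha,\gamma>0$, $\alpha+\gamma<1$ and $0<\psi<1$.\footnote{This is the range of $\psi$
in the original proof of the comparative statics. At $\psi\in\{0,1\}$ wage inequality does not
respond to $z$; Appendix \ref{app:boundary} covers these values.} The final good is the numeraire.
Its output is $Y=(\E Q^\kappa)^{1/\kappa}$, where $\kappa=1-1/\xi$ and $\xi>1$. A firm that charges
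$P$ sells $Q=P^{-\xi}Y$, so its revenue is
\begin{equation}\label{eq:demand}
r=PQ=Y^{1-\kappa}Q^\kappa=YP^{1-\xi}.
\end{equation}

\paragraph{Distortions}
Each firm chooses $(x,k,l)$ to maximize $r-\tau_1w(x)l-\tau_2Rk$, with wedges
\[
\tau_1=\exp(z\theta+\epsilon_1),\qquad \tau_2=\exp(\epsilon_2).
\]
Here $\epsilon_i\sim N(0,\sigma_i^2)$, and $\theta,\epsilon_1,\epsilon_2$ are independent. The
market efficiency shock $z\ge0$ is common to all firms.

\section{Equilibrium Analysis}\label{sec:eqm}

An equilibrium at the given date consists of $Y,R\in(0,\infty)$, a positive measurable wage schedule
with finite labor income $\int w\dd F$, and optimal choices by firms, such that $\E k=K$,
$\E Q^\kappa=Y^\kappa$, and the labor market clears:
\begin{equation}\label{eq:clear}
\E\big[\,l\,\mathbf 1\{x\in S\}\big]=F(S)\qquad\text{for every Borel set $S$ of skills.}
\end{equation}
We do not assume that wages are continuous or that matching is assortative. Below, $\propto$ hides
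a positive factor that is the same for all firms.

\subsection{Firms' Problem}

For a given skill $x$, profit is concave in $(k,l)$, and its unique maximizer is given by the
Cobb--Douglas share conditions
\begin{equation}\label{eq:shares}
\tau_1w(x)\,l=\kappa\gamma\,r,\qquad \tau_2R\,k=\kappa\alpha\,r,\qquad k,l>0.
\end{equation}
Substituting them into \eqref{eq:demand} gives $r^{1-\kappa(\alpha+\gamma)}\propto(q/c)^\kappa$,
where $c$ is an index of input prices. That is,
\begin{equation}\label{eq:revenue}
r=B\Big(\frac qc\Big)^{a},\qquad
c\equiv\big(\tau_1w(x)\big)^\gamma(\tau_2R)^\alpha,\qquad
a\equiv\frac{\kappa}{1-\kappa(\alpha+\gamma)}>0,
\end{equation}
where $B>0$ depends only on $Y$ and parameters. Profit equals $(1-\kappa\alpha-\kappa\gamma)r$.
Hence \emph{the firm hires the skill that maximizes \eqref{eq:revenue}}, or equivalently
$q/w(x)^\gamma$.\footnote{It follows that finite labor income is no extra restriction. Optimal
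revenue is a function of $\theta$ times $e^{-a(\gamma\epsilon_1+\alpha\epsilon_2)}$. By
\eqref{eq:clear} and \eqref{eq:shares},
$\int w\dd F=\kappa\gamma\E[r/\tau_1]\le\kappa\gamma\E[re^{-\epsilon_1}]$, which by independence is a
finite multiple of $\E r=Y$.}

\subsection{One-to-many Sorting}\label{sec:sorting}

Take any $Y,R>0$. We first construct a wage schedule that clears the labor market. For $s,w_0>0$,
let
\begin{equation}\label{eq:wage}
w^*(x)=w_0\exp\Big(\frac\psi\gamma s^{\psi-1}x\Big).
\end{equation}
The weighted inequality of arithmetic and geometric means, applied to $x/s$ and $\theta$, gives
\[
x^\psi\theta^{1-\psi}-\psi s^{\psi-1}x\le(1-\psi)s^\psi\theta,
\]
with equality exactly when $x=s\theta$. Up to a constant, the left side is $\log(q/w^*(x)^\gamma)$.
Each firm thus has a unique optimal hire, at which
\begin{equation}\label{eq:match}
x=s\theta,\qquad \log q=s^\psi\theta,\qquad \gamma\log\big(w^*(x)/w_0\big)=\psi s^\psi\theta.
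\end{equation}

Put $d\equiv1+a\gamma$ and $b\equiv a-d\psi/\gamma$. By \eqref{eq:shares}, \eqref{eq:revenue} and
\eqref{eq:match}, employment is
\[
l\propto q^a\big(\tau_1w^*(x)\big)^{-d}\tau_2^{-a\alpha}
=w_0^{-d}\,e^{(bs^\psi-dz)\theta}\,e^{-d\epsilon_1-a\alpha\epsilon_2},
\]
where the hidden factor does not involve $w_0$. The last exponential is independent of $\theta$ and
has finite mean. Labor demand therefore has a density in $\theta$ proportional to
$w_0^{-d}e^{-(\lambda_\theta+dz-bs^\psi)\theta}$. Written in terms of $\theta=x/s$, labor supply has
density $\lambda_xs\,e^{-\lambda_xs\theta}$. The exponents agree when
$\lambda_xs=\lambda_\theta+dz-bs^\psi$. After division by $s^\psi$, this reads
\begin{equation}\label{eq:slope}
\lambda_xs^{1-\psi}-(\lambda_\theta+dz)\,s^{-\psi}+b=0.
\end{equation}

\begin{lem}\label{lem:slope}
Equation \eqref{eq:slope} has exactly one root $s>0$. The root is strictly increasing in $z$ and in
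$\lambda_\theta$.
\end{lem}

\begin{proof}
The left side increases continuously and strictly from $-\infty$ to $+\infty$ as $s$ runs over
$(0,\infty)$. Raising $z$ or $\lambda_\theta$ lowers it at every $s$, and so moves the root to the
right.
\end{proof}

From now on $s$ denotes this root, which does not depend on $Y$, $R$, $K$ or $A$.\footnote{The job
distribution parameter of \citet{gola2026} is $\lambda_t=\lambda_xs$.} We choose $w_0$ to make total
labor demand equal to one. The two densities then coincide, so $w^*$ clears the labor market. The
next lemma shows that an equilibrium cannot take any other form.

\begin{lem}\label{lem:unique}
In every equilibrium, almost every worker is paid according to \eqref{eq:wage}, and almost every
firm satisfies \eqref{eq:match} with $w(x)=w^*(x)$.
\end{lem}

\begin{proof}
Let $w$ be the equilibrium schedule, and construct $w^*$ for the same $Y$ and $R$. For a given firm,
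let $\rho(u)$ and $\rho^*(u)$ be its revenue \eqref{eq:revenue} from skill $u$ under the two
schedules. Its hires $x$ and $x^*$ maximize these functions, and its revenues are $r=\rho(x)$ and
$r^*=\rho^*(x^*)$.

Let $S=\{u:w(u)>w^*(u)\}$. For every firm, this is the set on which $\rho^*>\rho$. If $x\in S$, then
\[
\rho^*(x^*)\ge\rho^*(x)>\rho(x)\ge\rho(x^*),
\]
so $r^*>r$ and $x^*\in S$. Both schedules satisfy \eqref{eq:clear}, and payroll is the fraction
$\kappa\gamma/\tau_1$ of revenue under either one. Hence
\[
\int_Sw\dd F
=\E\Big[\frac{\kappa\gamma r}{\tau_1}\mathbf 1\{x\in S\}\Big]
\le\E\Big[\frac{\kappa\gamma r^*}{\tau_1}\mathbf 1\{x^*\in S\}\Big]
=\int_Sw^*\dd F.
\]
The last integral is finite because $\min(w,w^*)$ is integrable. Since $w>w^*$ on $S$, we get
$F(S)=0$. The same argument applies with the two schedules exchanged, so $w=w^*$ almost everywhere.

Employment is positive at every firm under both schedules. By \eqref{eq:clear}, almost every firm
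therefore has both $x$ and $x^*$ outside the null set $\{w\ne w^*\}$. For such a firm
$\rho^*(x)=\rho(x)\ge\rho(x^*)=\rho^*(x^*)$. The only maximizer of $\rho^*$ is $s\theta$, so
$x=s\theta$.
\end{proof}

\subsection{Aggregate Variables}

The dispersions do not depend on the levels $(w_0,R,Y)$. For completeness, we record when finite
levels exist. The condition is the one that \citet{gola2026} impose to keep capital demand bounded.

\begin{lem}\label{lem:levels}
An equilibrium exists if and only if
\begin{equation}\label{eq:finite}
\lambda_\theta>a\big[(1-\psi)s^\psi-\gamma z\big].
\end{equation}
It is then unique up to null sets.
\end{lem}

\begin{proof}
See Appendix \ref{app:levels}.
\end{proof}

\section{Micro Implications}\label{sec:micro}

We now compare any two equilibria with different values of $z$. They may also differ in $K$ and
$A$. By Lemma \ref{lem:unique}, both are described by \eqref{eq:wage} and \eqref{eq:match}. By Lemma
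\ref{lem:slope}, the one with lower $z$ has lower $s$.

\subsection{Wage Inequality}

Skill has variance $\lambda_x^{-2}$, so \eqref{eq:wage} gives, across workers,
\begin{equation}\label{eq:varw}
\Var(\log w)=\Big(\frac{\psi}{\gamma\lambda_x}\Big)^2s^{-2(1-\psi)}.
\end{equation}
This is strictly decreasing in $s$, which proves the first result.

\begin{prop}[Gola and Tang]\label{prop:wage}
A fall in $z$ strictly raises the variance of log wages.
\end{prop}

\subsection{Firm-level Productivity}

Physical productivity is $\mathit{TFPQ}\equiv Q/(k^\alpha l^\gamma)=Aq$. Across firms,
\eqref{eq:match} gives
\begin{equation}\label{eq:varq}
\Var(\log\mathit{TFPQ})=\big(s^\psi/\lambda_\theta\big)^2.
\end{equation}
This is strictly increasing in $s$, which proves the second result.

\begin{prop}[Gola and Tang]\label{prop:tfpq}
A fall in $z$ strictly lowers the variance of $\log\mathit{TFPQ}$.
\end{prop}

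Revenue productivity is $\mathit{TFPR}\equiv r/(k^\alpha l^\gamma)=PAq$. By \eqref{eq:demand} and
\eqref{eq:revenue}, $P\propto r^{-1/(\xi-1)}\propto(c/q)^\nu$, where
\[
\nu\equiv\frac a{\xi-1}=\frac1{1+(1-\alpha-\gamma)(\xi-1)}\in(0,1).
\]
Thus $\mathit{TFPR}\propto q^{1-\nu}c^\nu$, a weighted geometric mean of physical productivity and
input prices.

\begin{prop}[Gola and Tang]\label{prop:tfpr}
The slope $m$ of $\log\mathit{TFPR}$ in $\theta$ is positive.\footnote{In the original notation,
$m=(\lambda_t/\lambda_x)^\psi-\eta^Q\eta^Q_{\theta t}/\xi$, where $\eta^Q/\xi=\nu$ and
$\eta^Q_{\theta t}=(1-\psi)s^\psi-\gamma z$.} A fall in $z$ strictly lowers the variance of
$\log\mathit{TFPR}$.
\end{prop}

\begin{proof}
By \eqref{eq:match},
$\log\mathit{TFPR}=\text{constant}+m\theta+\nu(\gamma\epsilon_1+\alpha\epsilon_2)$, with
\begin{equation}\label{eq:m}
m=(1-\nu)s^\psi+\nu\big(\psi s^\psi+\gamma z\big)>0.
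\end{equation}
Independence gives
\begin{equation}\label{eq:varr}
\Var(\log\mathit{TFPR})=(m/\lambda_\theta)^2+\nu^2\big(\gamma^2\sigma_1^2+\alpha^2\sigma_2^2\big).
\end{equation}
A fall in $z$ lowers $s$, and therefore lowers $m$.
\end{proof}

\section{Structural Drivers of Business Cycles}\label{sec:drivers}

The same formulas recover the conclusions of \citet{gola2026} about other shocks. None of $A$,
$\sigma_1$ and $\sigma_2$ appears in \eqref{eq:slope}. So $A$ leaves all three variances unchanged,
and a rise in $\sigma_1$ or $\sigma_2$ raises only \eqref{eq:varr}.

A fall in $\lambda_\theta$ lowers $s$ by Lemma \ref{lem:slope}, and hence raises \eqref{eq:varw}. To
see its effect on productivity, rearrange \eqref{eq:slope} as
\[
\frac{s^\psi}{\lambda_\theta}=\frac{1+dz/\lambda_\theta}{\lambda_xs^{1-\psi}+b}.
\]
The numerator weakly rises, while the denominator stays positive and strictly falls. Thus
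$s^\psi/\lambda_\theta$ rises, and by \eqref{eq:m} so does $m/\lambda_\theta$. All three variances
increase.

\section{Concluding Remarks}\label{sec:conclude}

The opposite movements of wage and productivity dispersion come down to the slope $s$ of the
matching. The standard deviation of log wages is proportional to $s^{\psi-1}$, that of log TFPQ is
proportional to $s^\psi$, and $s$ rises with the distortion. Exponential types are what make the
matching linear. The payroll comparison in Lemma \ref{lem:unique} uses neither that distribution nor
the form of $q$, so it may also be useful in versions of the model that have no closed-form solution.

\appendix

\section{Omitted Proofs and Derivations}

\subsection{Proof of Lemma \ref{lem:levels}}\label{app:levels}

At $x=s\theta$, let $v=\exp(\psi s^\psi\theta/\gamma)$ be the wage relative to $w_0$, and let
\[
g\equiv\Big(\frac{q}{(\tau_1v)^\gamma\tau_2^\alpha}\Big)^a
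=\exp\Big(a\big[(1-\psi)s^\psi-\gamma z\big]\theta-a\gamma\epsilon_1-a\alpha\epsilon_2\Big).
\]
Condition \eqref{eq:finite} says exactly that $\E g<\infty$.

In an equilibrium, Lemma \ref{lem:unique} and \eqref{eq:revenue} give $r\propto g$. Since
$\E r=Y<\infty$, condition \eqref{eq:finite} is necessary. Moreover, \eqref{eq:shares} and market
clearing force, in this order,
\begin{gather*}
k=K\frac{g/\tau_2}{\E[g/\tau_2]},\qquad
l=\frac{g/(\tau_1v)}{\E[g/(\tau_1v)]},\qquad
Y=(\E Q^\kappa)^{1/\kappa},\\
R=\frac{\kappa\alpha}{K}\,\E[r/\tau_2],\qquad
w_0=\kappa\gamma\,\E[r/(\tau_1v)].
\end{gather*}
So there is at most one equilibrium.

Conversely, assume \eqref{eq:finite}. By independence, and because $z\ge0$ and $v\ge1$, the
variables $g/\tau_2$, $g/\tau_1$ and $g/(\tau_1v)$ have finite means. Set $x=s\theta$, and define
$k$, $l$, $Y$, $R$ and $w_0$ by the displayed formulas, with $r=Y^{1-\kappa}Q^\kappa$. Then
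$Q\propto g^{1/a+\alpha+\gamma}=g^{1/\kappa}$, so $Y$ is finite and $r\propto g$. The values of $R$
and $w_0$ are therefore finite and make \eqref{eq:shares} hold. By Section \ref{sec:sorting}, every
firm is optimizing at the wages \eqref{eq:wage}, and \eqref{eq:slope} together with $\E l=1$ clears
the labor market. Finally, $\E k=K$, and labor income $\kappa\gamma\E[r/\tau_1]$ is finite. \qed

\subsection{Boundary Values of \texorpdfstring{$\psi$}{psi}}\label{app:boundary}

When $\psi\in\{0,1\}$, all firms rank skills in the same way, by $e^{\psi x}/w(x)^\gamma$. By
\eqref{eq:clear}, almost every skill maximizes this ratio. So $w(x)=w_0e^{\psi x/\gamma}$ almost
everywhere, and wage inequality does not depend on $z$.

If $\psi=0$, then $q=e^\theta$, and \eqref{eq:varq}--\eqref{eq:varr} hold with $s^\psi=1$. The
dispersion of TFPQ is constant, and Proposition \ref{prop:tfpr} remains true because
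$m=1-\nu+\nu\gamma z$.

If $\psi=1$, finite labor income requires $\lambda_x>1/\gamma$, and firms are indifferent among
almost all skills. For the assortative matching $x=s\theta$ studied by \citet{gola2026}, equation
\eqref{eq:slope} gives $s=(\lambda_\theta+dz)/(\lambda_x-1/\gamma)$. This is strictly increasing in
$z$, so Propositions \ref{prop:tfpq} and \ref{prop:tfpr} hold for that matching with the same
proofs.

\end{document}
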